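\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{2^\omega}
\newcommand{\fs}{2^{<\omega}}
\newcommand{\restrict}{\upharpoonright}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{How much randomness is there in a stochastic sequence?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence is Kolmogorov--Loveland stochastic if no computable rule, reading
its bits in any order, selects a subsequence with the wrong limiting
frequency. This is a much weaker requirement than Martin-L\"of randomness.
We prove that every Kolmogorov--Loveland stochastic sequence nevertheless
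computes a Martin-L\"of random sequence. A single truth-table reduction works
for every bias $p\in(0,1)$, computable or not, even in the ``Hippocratic''
setting where the selection rules have no access to $p$. The only property
needed is that no computable non-monotone predictor has upper success
rate~$1$. Random bits can moreover be extracted at any rate below the entropy
$H(p)$, and at no rate above it. Reductions of this kind were previously known
under the stronger hypothesis of Kolmogorov--Loveland randomness. With
monotone selection rules the theorem is false.
\end{abstract}

\section{Introduction}

The oldest approach to the randomness of an individual sequence is through
frequencies. Von Mises required that the frequency of $1$s be stable under the
selection of subsequences. Kolmogorov \cite{Kol} and Loveland \cite{Lov} gave
this requirement the following effective form.

\begin{quote}
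A sequence $X\in\cs$ is \emph{Kolmogorov--Loveland (KL) stochastic} with bias
$p$ if, whenever an algorithm reads bits of $X$ in an order of its own
choosing, and decides before reading each one whether to select it, the
selected bits are finite in number or contain $1$s with limiting frequency $p$.
\end{quote}

When $p$ is not computable, we may give it to the algorithm as an oracle or
withhold it. Following Kjos-Hanssen \cite{K10}, the second version is called
\emph{Hippocratic}. Kjos-Hanssen, Taveneaux and Thapen \cite{KTT} showed that
it is strictly weaker than the first when $p$ is $\Delta^0_2$ and
Martin-L\"of random. Their guiding question was how much randomness a sequence
needs for statistics to be possible. Here we take statistics in its most basic
sense, that every admissible sample shows the correct frequency, and ask how
much randomness this forces a sequence to contain.

There are reasons to expect rather little. Shen \cite{Shen} obtained KL
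stochastic sequences that are not Martin-L\"of random by tossing coins whose
biases tend slowly to $1/2$. Merkle \cite{Mer} showed that a subsequence
selected from a KL stochastic sequence need not be stochastic. The best
positive results concern Kolmogorov complexity. Merkle, Miller, Nies, Reimann
and Stephan \cite{MMNRS} proved that a KL stochastic sequence with bias $1/2$
has effective dimension $1$, and Bienvenu \cite{B} found the exact relation
between dimension and bias. But Greenberg and Miller \cite{GM} constructed a
sequence of dimension $1$ which computes no Martin-L\"of random sequence.

More is known about the stronger notion of KL \emph{randomness}, in which
selection is replaced by betting. Liu and Meng \cite{LM} have recently
separated it from Martin-L\"of randomness. Still, one of the two halves of a KL
random sequence is always Martin-L\"of random \cite{MMNRS}. Kjos-Hanssen and
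Webb \cite{KW} turned this into a single truth-table reduction, and
Petrovi\'c \cite{Pet} gave a measure-preserving one. These reductions copy
input bits to the output, and their analysis needs bets with arbitrarily small
stakes. A selection rule has no counterpart of a small stake, and indeed both
halves of one of Shen's sequences can fail to be random.

We show that frequencies alone are enough. Every KL stochastic sequence, in
either version and with any bias $0<p<1$, computes a Martin-L\"of random
sequence, by one fixed reduction. Up to uniform reducibility, the frequency
definition of randomness and Martin-L\"of's definition therefore ask for the
same thing.

\paragraph{Notation} For background we refer to \cite{DH}. We write $\mu$ for
the uniform measure on $\cs$, $[\sigma]$ for the set of sequences extending
$\sigma$, and $X\restrict n$ for $X(0)\dots X(n-1)$. For an infinite set
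$I\subseteq\N$, the bits of $X$ at positions in $I$ form the sequence $X_I$.
Clopen sets are always given by explicit finite lists of strings. Logarithms
are to base $2$, $K$ is prefix-free complexity, and
\[
\dim X=\liminf_{n}\frac{K(X\restrict n)}{n},\qquad
H(p)=-p\log p-(1-p)\log(1-p).
\]
We fix a universal oracle Martin-L\"of test $(U^A_c)_{c\in\N}$, with
$U^A_{c+1}\subseteq U^A_c$ and $\mu(U^A_c)\le2^{-c}$. Thus $X$ is Martin-L\"of
random relative to $A$ exactly when $X\notin\bigcap_cU_c^A$. The part
$U^A_c[s]$ enumerated by stage $s$ is a union of cylinders of length $s$,
computed from $c$ and $A\restrict s$. We omit $A$ when it is empty.

\subsection{Stochasticity and prediction}

Our proof uses only a small part of stochasticity. Consider an algorithm that
reads bits in any order and sometimes guesses a bit before reading it. We call
$X$ \emph{KL unpredictable} if no such algorithm guesses infinitely often with
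a success rate whose limit superior is $1$. This notion mentions no bias or
measure. In Section~\ref{sec:main} we prove that every KL unpredictable
sequence computes a Martin-L\"of random one (Theorem~\ref{thm:main}).

The idea is as follows. We cut the input into blocks, which we call letters,
and hash it with a map $\Phi$ found by a counting argument. Any small clopen
set of outputs then gives rise to a guess for each letter, computed from the
letters to its \emph{right}. If the output lies in the set, at least one of
these guesses is entirely correct.

A predictor cannot simply follow the guesses, because the wrong ones may be far
more numerous than the right ones. Instead it compares the beginning of each
letter with the guess, up to some stopping point, and predicts one further bit
if it has seen no discrepancy. It errs only when the stopping point is exactly
the first discrepancy. We read the stopping points from a separate part of the
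input. If they hit the first discrepancy infinitely often, then that part of
the input is itself predictable.

This deals with tests made of clopen sets. To pass to Martin-L\"of tests we use
two known ideas. One part of a sequence can serve as a clock for testing
another \cite{MMNRS}, and one can switch between two candidate outputs
according to their observed deficiencies \cite{KW}.

The map $\Phi$ has relatives in the theory of weak random sources. No fair bit
can be extracted deterministically from the block sources of Chor and Goldreich
\cite{CG}, but these sources can be condensed to within a constant of full
entropy \cite{DMOZ,GLZ}. Lemma~\ref{lem:trees} below is a statement of this
kind, for a source generated from right to left and a map that must write its
output from left to right. We prove it directly.

\subsection{The rate of extraction and monotone selection}

The reduction just described is wasteful. In Section~\ref{sec:rate} we apply it
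to a sparse part of the input, and use the result as a seed to extract the
randomness in the rest. It follows that the best possible number of random
output bits per input bit is, as a supremum, exactly the effective dimension
(Theorem~\ref{thm:rate}). For a stochastic sequence with bias $p$ this is
$H(p)$, just as for real tosses of a coin with that bias.

We finish by checking that the hypothesis cannot be relaxed in either of two
natural ways. The theorem fails if rules must read from left to right, and it
fails if the limit superior is replaced by a limit.

\section{Martin-L\"of randomness from stochasticity}\label{sec:main}

We first define the notions involved, then prove the main theorem and draw
its consequences for stochastic sequences.

\subsection{Definitions}

\begin{definition}[Selection functions and predictors]
A KL selection function is a partial map
$f:\fs\to\{\mathrm{scan},\mathrm{select}\}\times\N$. A KL predictor is a
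partial map $f:\fs\to\{\mathrm{scan},0,1\}\times\N$. In both cases the second
components of $f(\sigma)$ and $f(\rho)$ must differ whenever $\sigma$ is a
proper prefix of $\rho$ and both are defined.

On input $X$, if $\sigma$ lists the bits read so far and $f(\sigma)=(s,n)$,
then $X(n)$ is read next. If $s=\mathrm{select}$ this bit is selected. If
$s\in\{0,1\}$ then $s$ is a guess, which is correct if $X(n)=s$.
\end{definition}

\begin{definition}[Stochastic sequence]
A sequence $X$ is $\mu_p$-Hippocratic KL stochastic if every infinite sequence
selected from $X$ by a partial computable KL selection function contains $1$s
with limiting frequency $p$. It is $\mu_p$-KL stochastic if this holds for all
partial $p$-computable KL selection functions. For $p=1/2$ we simply say KL
stochastic.
\end{definition}

\begin{definition}[Unpredictable sequence]
A sequence $X$ is KL predictable relative to $A$ if some partial $A$-computable
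KL predictor makes infinitely many guesses on $X$, and the proportion of
correct guesses among the first $n$ has limit superior $1$. Otherwise $X$ is KL
unpredictable relative to $A$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Let $0<p<1$. Every $\mu_p$-Hippocratic KL stochastic sequence is KL
unpredictable, and every $\mu_p$-KL stochastic sequence is KL unpredictable
relative to $p$.
\item Let $I$ be computable, infinite and co-infinite. If $X$ is KL
unpredictable relative to $A$, then $X_I$ is KL unpredictable relative to
$A\oplus X_{\N\setminus I}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The bits on which a predictor guesses $1$ are chosen by a selection
function, and so are the bits on which it guesses $0$. Hence at most
$\max(p,1-p)\,n+o(n)$ of its first $n$ guesses are correct.

(2) A predictor for $X_I$ with oracle $A\oplus X_{\N\setminus I}$ can be
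simulated on $X$ with oracle $A$. Queries to $X_{\N\setminus I}$ are answered
by scanning the relevant bit, or by recalling it if it was scanned before.
\end{proof}

\subsection{Unpredictable sequences compute random sequences}

\begin{theorem}\label{thm:main}
There is a total Turing functional $\Psi$ such that, for all $A,X\in\cs$, if
$X$ is KL unpredictable relative to $A$ then $\Psi^A(X)$ is Martin-L\"of random
relative to $A$. The bit $\Psi^A(X)(n)$ depends only on $A\restrict n$ and on
the first $2^{O(n^{1/4})}$ bits of $X$.
\end{theorem}

The case of most interest is $A=\emptyset$, where $\Psi$ is a truth-table
reduction. The oracle and the bound on the use will be needed in
Corollary~\ref{cor:image} and in Section~\ref{sec:rate}.

\begin{proof}
Partition the positive integers into the intervals
\[
J_k=\{j:(k!)^4\le j<((k+1)!)^4\},\qquad k\ge1,
\]
and put $\ell_j=2^{k!}$ for $j\in J_k$. Note that $\ell_j\le2^{j^{1/4}}$. Let
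$\Sigma_j=\{0,1\}^{\ell_j}$. We regard a sequence $Y\in\cs$ as a concatenation
$Y_1Y_2\dots$ of \emph{letters} $Y_j\in\Sigma_j$. We also write
$j^*=\lfloor j/2\rfloor$.

The argument rests on two lemmas, whose proofs are given after this one. The
first provides the hash function and the guesses.

\begin{lemma}\label{lem:guess}
There are a total computable map $\Phi:\cs\to\cs$ and a computable function
$\gamma:\N\to\N$ with the following properties.
\begin{enumerate}
\item The first $j^*$ bits of $\Phi(Y)$ depend only on $Y_1,\dots,Y_j$.
\item From $a\in\N$ and a clopen set $C$ with $\mu(C)<2^{-\gamma(a)}$ we can
compute $b>a$ and functions
$G_j:\Sigma_{j+1}\times\dots\times\Sigma_b\to\Sigma_j$, for $a<j\le b$, such
that for all $Y$,
\[
\Phi(Y)\in C\quad\Longrightarrow\quad
Y_j=G_j(Y_{j+1},\dots,Y_b)\ \text{ for some }j\in(a,b].
\]
\end{enumerate}
\end{lemma}

Fix such a $\Phi$. The second lemma turns guesses for whole letters, most of
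which may be wrong, into accurate predictions of bits.

\begin{lemma}\label{lem:predict}
Let $(C_n)$ be an $A$-computable sequence of clopen sets with
$\mu(C_n)\le2^{-n}$. If $\Phi(Y)\in C_n$ for infinitely many $n$, then for
every $Z\in\cs$ the sequence $Y\oplus Z$ is KL predictable relative to $A$.
\end{lemma}

Split $X$ into three sequences $Y^0,Y^1,Z$ according to the residue of the
position modulo $3$, and let $R_i=\Phi(Y^i)$. Suppose that $X$ is KL
unpredictable relative to $A$. We claim that at least one of $R_0,R_1$ is
Martin-L\"of random relative to $A$.

If not, then for $i=0,1$ the function
\[
t_i(n)=\min\{s:R_i\in U^A_n[s]\}
\]
is total and computable from $A\oplus Y^i$. By symmetry we may assume that
$t_0(n)\le t_1(n)$ for infinitely many $n$. The clopen sets $C_n=U^A_n[t_1(n)]$
are computable from $A\oplus Y^1$, they satisfy $\mu(C_n)\le2^{-n}$, and
infinitely many of them contain $\Phi(Y^0)$. By Lemma~\ref{lem:predict},
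$Y^0\oplus Z$ is KL predictable relative to $A\oplus Y^1$. This contradicts
Lemma~\ref{lem:basic}(2) and proves the claim.

It remains to choose between $R_0$ and $R_1$ uniformly. For arbitrary $A$ and
$X$, let
\[
\delta_i(n)=|\{c<n:R_i\in U^A_c[n]\}|.
\]
This is nondecreasing in $n$, and it is bounded exactly when $R_i$ is
Martin-L\"of random relative to $A$. Let $i(n)=0$ if
$\delta_0(n)\le\delta_1(n)$ and $i(n)=1$ otherwise, and define
\[
\Psi^A(X)(n)=R_{i(n)}(n).
\]
If at least one of $\delta_0,\delta_1$ is bounded, then $i(n)$ is eventually
equal to a fixed $i$ for which $\delta_i$ is bounded. In that case $\Psi^A(X)$
differs from $R_i$ in finitely many bits, so it is Martin-L\"of random relative
to $A$.

Finally, $\Psi^A(X)(n)$ is computed from $A\restrict n$ and the first $n+1$
bits of $R_0$ and $R_1$. These bits depend on the first $2n+2$ letters of $Y^0$
and $Y^1$, which have total length $2^{O(n^{1/4})}$.
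\end{proof}

We turn to the two lemmas. For the first we need a combinatorial fact about
sets of words that branch when they are read from right to left. Let
$\Pi_j=\Sigma_1\times\dots\times\Sigma_j$, where $\Pi_0$ contains only the
empty word. For $a\le j$ we define the \emph{$(a,j)$-trees}, which are subsets
of $\Pi_j$, by induction on $j$.
\begin{itemize}
\item An $(a,a)$-tree is a one-element subset of $\Pi_a$.
\item For $j>a$, an $(a,j)$-tree is a set
$\{yu_0:y\in T_0\}\cup\{yu_1:y\in T_1\}$, where $T_0,T_1$ are
$(a,j-1)$-trees and $u_0,u_1\in\Sigma_j$ are distinct.
\end{itemize}
An $(a,j)$-tree has exactly $2^{j-a}$ elements. The next lemma says that we can
hash all trees at once onto a positive fraction of the possible outputs, and
that this fraction does not depend on $j$.

\begin{lemma}\label{lem:trees}
There are a computable sequence of maps $\Phi_j:\Pi_j\to\{0,1\}^{j^*}$, with
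$\Phi_j(yu)$ always extending $\Phi_{j-1}(y)$, and a computable function
$\gamma:\N\to\N$, such that every $(a,b)$-tree $T$ satisfies
\[
|\Phi_b(T)|\ge2^{b^*-\gamma(a)}.
\]
\end{lemma}
\begin{proof}
For a multiset $\tau$ of $N$ strings of a common length $m$, let $P(\tau)$ be
the probability that $N$ independent uniformly random strings of length $m$
form the multiset $\tau$. The \emph{type} of an $(a,j)$-tree $T$ is the
multiset of the values $\Phi_j(y)$ for $y\in T$. Put
$e_j=j+(j+1)2^{j^*}$, and define
\begin{align*}
g(a,a)&=\ell_1+\dots+\ell_a+a^*,\\
g(a,j)&=2g(a,j-1)+2\ell_j+e_j\qquad(j>a).
\end{align*}
We choose the maps $\Phi_j$ in turn so that, for every $a\le j$ and every
multiset $\tau$ of $2^{j-a}$ strings of length $j^*$,
\begin{equation}\label{eq:types}
\text{the number of $(a,j)$-trees of type $\tau$ is at most }
2^{g(a,j)}P(\tau).
\end{equation}
For $a=j$ this holds whatever $\Phi_j$ is, since the right hand side equals
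$|\Pi_j|$. In particular it holds for $j=0$.

Suppose that $\Phi_{j-1}$ has been chosen and satisfies \eqref{eq:types}.
Define $\Phi_j$ at random, letting $\Phi_j(yu)$ be $\Phi_{j-1}(y)$ followed by
$j^*-(j-1)^*$ fair bits (that is, one bit or none), independently for the
different words $yu\in\Pi_j$.

Fix $a<j$ and $\tau$. Let $\rho$ be the multiset obtained by truncating the
members of $\tau$ to length $(j-1)^*$. An $(a,j)$-tree built from
$T_0,T_1,u_0,u_1$ can have type $\tau$ only if the types $\rho_0,\rho_1$ of
$T_0,T_1$ have multiset sum $\rho$. By the inductive hypothesis the number of
such trees is at most
\[
2^{2\ell_j}\sum_{\rho_0+\rho_1=\rho}2^{2g(a,j-1)}P(\rho_0)P(\rho_1)
=2^{2\ell_j+2g(a,j-1)}P(\rho),
\]
where the sum is over ordered pairs of multisets of size $2^{j-1-a}$. The
elements of one such tree are distinct words, so they receive independent new
bits. Hence the tree has type $\tau$ with probability $P(\tau)/P(\rho)$, which
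is the probability that independent uniform strings form $\tau$ given that
their truncations form $\rho$. The expected number of $(a,j)$-trees of type
$\tau$ is therefore at most
\[
2^{2\ell_j+2g(a,j-1)}P(\tau)=2^{-e_j}\,2^{g(a,j)}P(\tau).
\]
By Markov's inequality, \eqref{eq:types} fails for $(a,\tau)$ with probability
at most $2^{-e_j}$. A multiset is specified by its multiplicities, so the
number of pairs $(a,\tau)$ with $a<j$ is at most
\[
j\,(2^j+1)^{2^{j^*}}<2^{e_j}.
\]
Thus some choice of $\Phi_j$ satisfies \eqref{eq:types} for all pairs. The
condition is decidable, and we take the first such choice.

Since $\ell_j\le2^{j^{1/4}}$ and $j^*\le j/2$, there is an integer $L$ with
$\sum_{j\ge1}2^{-j}(2\ell_j+e_j)\le L$. Let $\gamma(a)=g(a,a)+2^aL$. For all
$b\ge a$ we have
\[
\frac{g(a,b)}{2^{b-a}}=g(a,a)+\sum_{j=a+1}^b2^{a-j}(2\ell_j+e_j)\le\gamma(a).
\]
Now let $T$ be an $(a,b)$-tree of type $\tau$, and let $N=2^{b-a}$. For $N$
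random strings to form $\tau$, they must all lie in $\Phi_b(T)$. So
\eqref{eq:types} gives
\[
1\le2^{g(a,b)}P(\tau)\le\bigl(2^{\gamma(a)}\,|\Phi_b(T)|\,2^{-b^*}\bigr)^N,
\]
which is the required bound.
\end{proof}

\noindent\textbf{Restatement of Lemma~\ref{lem:guess}.}
\textit{There are a total computable $\Phi$, whose first $j^*$ output bits
depend only on the first $j$ letters, and a computable $\gamma$, such that from
$a$ and a clopen $C$ with $\mu(C)<2^{-\gamma(a)}$ we can compute $b>a$ and
functions $G_{a+1},\dots,G_b$ with the following property. If $\Phi(Y)\in C$,
then $Y_j=G_j(Y_{j+1},\dots,Y_b)$ for some $j\in(a,b]$.}

\begin{proof}
Take $\Phi_j$ and $\gamma$ from Lemma~\ref{lem:trees}, and let $\Phi(Y)$ be the
union of the strings $\Phi_j(Y_1\dots Y_j)$. Given $a$ and $C$, choose $b>a$ so
large that $C$ is a union of cylinders of length $b^*$. We identify $C$ with
the corresponding set of strings, so that $|C|<2^{b^*-\gamma(a)}$.

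For $a\le j\le b$ define $B_j\subseteq\Sigma_{j+1}\times\dots\times\Sigma_b$ by
\begin{align*}
B_a&=\{s:\Phi_b(ys)\in C\text{ for some }y\in\Pi_a\},\\
B_j&=\{s:us\in B_{j-1}\text{ for at least two letters }u\in\Sigma_j\}
\qquad(j>a).
\end{align*}
For every $s\in B_j$ there is an $(a,j)$-tree $T$ such that $\Phi_b(ys)\in C$
for all $y\in T$. For $j=a$ this is the definition of $B_a$. For $j>a$, take
distinct $u_0,u_1$ with $u_0s,u_1s\in B_{j-1}$, and join the two trees given by
induction. By Lemma~\ref{lem:trees} no $(a,b)$-tree is mapped into $C$, so
$B_b$ is empty.

Let $G_j(s)$ be the least $u\in\Sigma_j$ with $us\in B_{j-1}$, or $0^{\ell_j}$
if there is none. Suppose that $\Phi(Y)\in C$. Then $Y_{a+1}\dots Y_b\in B_a$,
so there is a least $j\in(a,b]$ such that the word $s=Y_{j+1}\dots Y_b$ is not
in $B_j$. We have $Y_js\in B_{j-1}$, and since $s\notin B_j$ no other letter
has this property. Hence $G_j(s)=Y_j$.
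\end{proof}

\noindent\textbf{Restatement of Lemma~\ref{lem:predict}.}
\textit{Let $(C_n)$ be an $A$-computable sequence of clopen sets with
$\mu(C_n)\le2^{-n}$. If $\Phi(Y)\in C_n$ for infinitely many $n$, then for
every $Z\in\cs$ the sequence $Y\oplus Z$ is KL predictable relative to $A$.}

\begin{proof}
All computations in this proof use the oracle $A$. We first arrange to have one
guess for each letter. Put $b_{-2}=b_{-1}=0$ and $n_0=\gamma(0)+2$. For
$i=0,1,\dots$ in turn, let
\[
n_{i+1}=\max\{n_i+1,\ \gamma(b_{i-1})+2\},\qquad
D_i=\bigcup_{n_i\le n<n_{i+1}}C_n.
\]
We have $\mu(D_i)\le2^{1-n_i}<2^{-\gamma(b_{i-2})}$. Apply
Lemma~\ref{lem:guess} to $a=b_{i-2}$ and $D_i$, to obtain $b_i>b_{i-2}$ and
guessing functions for the letters with indices in $(b_{i-2},b_i]$.

Infinitely many of the sets $D_i$ contain $\Phi(Y)$, so this is true of
infinitely many $i$ of one parity. Fix that parity. The corresponding intervals
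$(b_{i-2},b_i]$, which we call \emph{episodes}, partition the positive
integers. For each $j$ we now have a guess $\widehat Y_j\in\Sigma_j$, computed
from the letters to the right of $Y_j$ in its episode, and
$\widehat Y_j=Y_j$ for infinitely many $j$. Let $\kappa_j\in\{0,\dots,\ell_j\}$
be the length of the longest common prefix of $Y_j$ and $\widehat Y_j$.

Cut $Z$ into consecutive strings $Z_1,Z_2,\dots$, where $Z_k$ has length $k!$.
We also read $Z_k$ as a number in binary, so that $0\le Z_k<\ell_j$ for all
$j\in J_k$. There are two cases.

\medskip
\emph{Case 1: for all but finitely many $k$, we have $Z_k\ne\kappa_j$ for all
$j\in J_k$.}
The predictor takes the episodes in increasing order, and goes through the
letters of each episode from right to left. When it reaches $Y_j$, with
$j\in J_k$, it has read the letters needed to compute $\widehat Y_j$ and has
read no bit of $Y_j$. It scans the string $Z_k$, unless it has done so already,
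and then scans the first $Z_k$ bits of $Y_j$. If these all agree with
$\widehat Y_j$, it guesses that the next bit of $Y_j$ agrees too. In either
case it then scans what remains of $Y_j$.

A guess is made in $Y_j$ exactly when $\kappa_j\ge Z_k$, and this happens
whenever $\widehat Y_j=Y_j$. So there are infinitely many guesses. The guess is
wrong exactly when $\kappa_j=Z_k$. So only finitely many are wrong, and the
success rate tends to $1$.

\medskip
\emph{Case 2: for infinitely many $k$, we have $Z_k=\kappa_j$ for some
$j\in J_k$.}
This time the predictor guesses every bit of $Z$, from left to right. Before
starting on $Z_k$, it scans enough of $Y$ to compute the list of those numbers
$\kappa_j$, for $j\in J_k$, that are less than $2^{k!}$. It writes them as
strings of length $k!$. It then applies the halving algorithm \cite{BF}: each
guess follows the majority among the strings of the list that agree with the
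part of $Z_k$ read so far, and is $0$ if there is no majority.

Suppose that $Z_k$ is on the list. Each error removes at least half of the
remaining strings, and $Z_k$ itself is never removed. So there are at most
$\log|J_k|\le4\log((k+1)!)$ errors in $Z_k$. At the end of $Z_k$ the predictor
has made at least $k!$ guesses, and the number of errors is at most
\[
\sum_{i<k}i!+4\log((k+1)!)=o(k!).
\]
This applies to infinitely many $k$, so the success rate has limit
superior~$1$.
\end{proof}

\subsection{Stochasticity and randomness are equivalent problems}

Recall that every Martin-L\"of random sequence is KL stochastic (see
\cite{DH}). Together with Lemma~\ref{lem:basic}(1) and Theorem~\ref{thm:main},
this gives the result announced in the introduction.

\begin{corollary}\label{cor:stoch}
Let $0<p<1$. If $X$ is $\mu_p$-Hippocratic KL stochastic, then
$\Psi^\emptyset(X)$ is Martin-L\"of random. If $X$ is $\mu_p$-KL stochastic,
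then $\Psi^p(X)$ is Martin-L\"of random relative to $p$.

In particular, a set computes a sequence that is $\mu_p$-Hippocratic KL
stochastic for some $p\in(0,1)$ if and only if it computes a Martin-L\"of
random sequence. The classes of KL stochastic and of Martin-L\"of random
sequences are Medvedev equivalent, by truth-table reductions.
\end{corollary}

The last statement extends the theorem of Kjos-Hanssen and Webb \cite{KW} from
KL randomness to KL stochasticity. With a small change to the reduction, we can
also characterize Martin-L\"of randomness by frequencies. For KL randomness in
place of stochasticity, a map of the following kind was found by
Petrovi\'c~\cite{Pet}.

\begin{corollary}\label{cor:image}
There is a total computable map $\Theta:\cs\to\cs$, preserving $\mu$, such that
the Martin-L\"of random sequences are exactly the images under $\Theta$ of the
KL stochastic sequences.
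\end{corollary}
\begin{proof}
Let $\Theta(X\oplus V)=\Psi^V(X)+V$, where addition is bitwise modulo $2$.
Suppose that $X\oplus V$ is KL stochastic. By Lemma~\ref{lem:basic}, $X$ is KL
unpredictable relative to $V$. Thus $\Psi^V(X)$ is Martin-L\"of random relative
to $V$, and so is $\Psi^V(X)+V$.

Since $\Psi^V(X)(n)$ depends only on $X$ and $V\restrict n$, for each fixed $X$
the map $V\mapsto\Theta(X\oplus V)$ induces a permutation of the strings of
each length. Therefore $X\oplus V\mapsto X\oplus\Theta(X\oplus V)$ is a
computable bijection which preserves $\mu$ and has a computable inverse. In
particular $\Theta$ preserves $\mu$. Given a Martin-L\"of random $R$, choose
$X$ Martin-L\"of random relative to $R$. By van Lambalgen's theorem $X\oplus R$
is Martin-L\"of random. Hence so is its preimage $X\oplus V$ under the
bijection. This preimage is KL stochastic, and $\Theta(X\oplus V)=R$.
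\end{proof}

\section{The rate of extraction and monotone selection}\label{sec:rate}

We now determine how many random bits can be obtained per input bit, and then
examine the role of our hypotheses.

\subsection{The optimal rate is the dimension}

Say that a total computable map $\cs\to\cs$ has \emph{rate} $h$ if there is a
function $v(n)=n/h+o(n)$ such that, on every input, the first $n$ output bits
depend only on the first $v(n)$ input bits. We use the following standard form
of the existence of seeded extractors (see \cite{Z}), and include the short
proof.

\begin{lemma}\label{lem:sampler}
Given $1\le m\le n$ and $d$ with $2^d\ge n^3$, we can compute a map
$E:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$ such that for every
$f:\{0,1\}^m\to[0,1]$, fewer than $2^m$ strings $w$ satisfy
\[
2^{-d}\sum_rf(E(w,r))>2^{-m}\sum_zf(z)+\frac1n.
\]
\end{lemma}
\begin{proof}
Choose the values of $E$ independently and uniformly. Fix
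$T\subseteq\{0,1\}^m$ and a set $\mathcal W$ of $2^m$ strings of length $n$. By
Hoeffding's inequality, the proportion of pairs
$(w,r)\in\mathcal W\times\{0,1\}^d$ with $E(w,r)\in T$ exceeds $2^{-m}|T|+1/n$
with probability at most $\exp(-2\cdot2^{m+d}/n^2)\le\exp(-2n2^m)$. There are
at most $2^{(n+1)2^m}<\exp(2n2^m)$ choices of $T$ and $\mathcal W$. So there is
an $E$ for which this never happens, and we can find one by search.

Integrating over the level sets of $f$, we see that for every $\mathcal W$ the
mean of $f\circ E$ on $\mathcal W\times\{0,1\}^d$ exceeds the mean of $f$ by at
most $1/n$. Thus no $2^m$ strings can all satisfy the displayed inequality.
\end{proof}

\begin{theorem}\label{thm:rate}
Let $h\in(0,1)$ be rational. There is a total computable map $\Psi_h$ of rate
$h$ such that $\Psi_h(X)$ is Martin-L\"of random for every KL unpredictable $X$
with $\dim X>h$. If $\dim X<h$, then no total computable map of rate $h$ sends
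$X$ to a Martin-L\"of random sequence.
\end{theorem}
\begin{proof}
For the second statement, suppose that a map of rate $h$ sends $X$ to a
Martin-L\"of random $Q$, and let $0<h'<h$ be rational. For all large $N$ we can
compute $Q\restrict\lfloor h'N\rfloor$ from $X\restrict N$, so
$K(X\restrict N)\ge h'N-O(1)$. Hence $\dim X\ge h$.

For the first statement, we define $\Psi_h$, check its rate, and then show that
a test for its output would give a test for its seed. For $k\ge1$ put
\[
m_k=2^{\lfloor\sqrt k\rfloor},\qquad M_k=m_1+\dots+m_k,\qquad
n_k=\lceil M_k/h\rceil,\qquad d_k=\lceil3\log n_k\rceil,
\]
and let $M_0=0$. Then $M_k/M_{k-1}\to1$, $n_k\ge2^{\sqrt k-1}$ and
$d_k=O(\sqrt k)$. Let $E_k$ be given by Lemma~\ref{lem:sampler} for
$m_k,n_k,d_k$. For $W,R\in\cs$, cut $R$ into consecutive strings $r_k$ of
length $d_k$ and define
\[
\Gamma(W,R)=E_1(W\restrict n_1,r_1)\;E_2(W\restrict n_2,r_2)\;\dots
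\]
Given $X$, let $S$ consist of the bits of $X$ at square positions, and let $W$
consist of the other bits. We set
\[
\Psi_h(X)=\Gamma(W,\Psi^W(S)).
\]

The first $M_k$ bits of the output depend on $W\restrict n_k$ and on the first
$O(k^{3/2})$ bits of $\Psi^W(S)$. The string $W\restrict n_k$ lies within the
first $(1+o(1))n_k$ bits of $X$. By Theorem~\ref{thm:main}, the required bits
of $\Psi^W(S)$ depend on the first $2^{O(k^{3/8})}=o(n_k)$ bits of $X$. As
$M_k/M_{k-1}\to1$, the map $\Psi_h$ has rate $h$.

Now let $X$ be KL unpredictable with $\dim X>h$. By Lemma~\ref{lem:basic}(2)
and Theorem~\ref{thm:main}, $\Psi^W(S)$ is Martin-L\"of random relative to $W$.
Deleting the square positions removes $O(\sqrt N)$ of the first $N$ bits, so
$\dim W>h$.

For a string $z$ let $u_c(z)=2^{|z|}\mu(U_c\cap[z])$. These numbers lie in
$[0,1]$ and are uniformly lower semicomputable. We claim that there is a $k_0$
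such that for all $k\ge k_0$, all $c\le2n_k$ and all $z$ of length $M_{k-1}$,
\begin{equation}\label{eq:step}
2^{-d_k}\sum_ru_c\bigl(z\,E_k(W\restrict n_k,r)\bigr)\le u_c(z)+\frac2{n_k}.
\end{equation}
Suppose that \eqref{eq:step} fails for $k$, $c$ and $z$. Let
$i=\lceil n_ku_c(z)\rceil\le n_k$. Then $W\restrict n_k$ belongs to the set
\[
\Bigl\{w\in\{0,1\}^{n_k}:2^{-d_k}\sum_ru_c\bigl(z\,E_k(w,r)\bigr)>\frac{i+1}{n_k}\Bigr\},
\]
which is c.e.\ uniformly in $k,c,i,z$. The function $z'\mapsto u_c(zz')$ on
$\{0,1\}^{m_k}$ has mean $u_c(z)\le i/n_k$, so by Lemma~\ref{lem:sampler} the
set has fewer than $2^{m_k}$ elements. We can therefore describe
$W\restrict n_k$ by giving $k,c,i,z$ and its place in the enumeration. This
shows that
\[
K(W\restrict n_k)\le M_{k-1}+m_k+O(\log n_k)\le hn_k+O(\log n_k).
\]
Since $\dim W>h$, this is possible for only finitely many $k$, proving the
claim.

Keeping $W$ fixed, let
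\[
F_{c,k}=\int u_c\bigl(\Gamma(W,R)\restrict M_k\bigr)\,d\mu(R).
\]
Take $j\ge k_0$ and $c=2n_j$. Trivially $F_{c,j}\le2^{M_j-c}\le2^{-n_j}$. For
$k>j$, the string $r_k$ is independent of $\Gamma(W,R)\restrict M_{k-1}$, so
\eqref{eq:step} gives $F_{c,k}\le F_{c,k-1}+2/n_k$. Hence for all $k\ge j$,
\[
F_{c,k}\le\eta_j:=2^{-n_j}+\sum_{i>j}\frac2{n_i}.
\]
The sets $V_j=\{R:\Gamma(W,R)\in U_{2n_j}\}$ are uniformly $\Sigma^0_1$
relative to $W$. If $R\in V_j$, then $u_{2n_j}$ equals $1$ on all sufficiently
long prefixes of $\Gamma(W,R)$. By Fatou's lemma, $\mu(V_j)\le\eta_j$ for all
$j\ge k_0$.

Since $n_i\ge2^{\sqrt i-1}$, the numbers $\eta_j$ tend to $0$ effectively. So a
computable subsequence of $(V_j)$ is a Martin-L\"of test relative to $W$. It
follows that $\Psi^W(S)\notin V_j$ for some $j$. This means that
$\Psi_h(X)\notin U_{2n_j}$, and so $\Psi_h(X)$ is Martin-L\"of random.
\end{proof}

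\begin{corollary}
Let $0<p<1$, let $X$ be $\mu_p$-Hippocratic KL stochastic, and let $h\in(0,1)$
be rational. If $h<H(p)$ then $\Psi_h(X)$ is Martin-L\"of random. If $h>H(p)$
then no total computable map of rate $h$ sends $X$ to a Martin-L\"of random
sequence.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:basic}(1) and Theorem~\ref{thm:rate}, it is enough to check
that $\dim X=H(p)$. The frequency of $1$s in $X$ tends to $p$, so
$K(X\restrict n)\le H(p)n+o(n)$.

For the other inequality we use Bienvenu's theorem \cite{B}: if $0<\delta<1/2$
and $\dim X<H(1/2+\delta)$, then a computable KL selection function selects
from $X$ an infinite sequence whose initial frequencies $q_n$ of $1$s satisfy
$\limsup_n|q_n-1/2|\ge\delta$. If $\dim X<H(p)$, then by continuity this
applies with some $\delta>|p-1/2|$. But stochasticity requires $q_n\to p$.
\end{proof}

\subsection{Monotone stochasticity is not enough}

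A sequence is \emph{von Mises--Wald--Church stochastic} if the frequency $1/2$
is preserved by all partial computable selection functions that read the bits
from left to right. The predictor in Case~1 of Lemma~\ref{lem:predict} reads
letters from right to left, and some such behaviour is necessary. This follows
from a routine forcing argument, which we include for comparison and without a
claim of novelty.

\begin{proposition}
There is a von Mises--Wald--Church stochastic sequence that computes no
Martin-L\"of random sequence.
\end{proposition}
\begin{proof}
Every partial computably random sequence is von Mises--Wald--Church stochastic
\cite[Section~7.4]{DH}. Every Martin-L\"of random sequence computes a
diagonally noncomputable function, that is, a total $f$ with
$f(e)\ne\varphi_e(e)$ for all $e$ \cite{Kuc}. So it suffices to build a partial
computably random $X$ that computes no such function. As usual, partial
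martingales take nonnegative rational values, and one that is defined at a
nonempty string is also defined at its sibling and its prefixes.

Let $\sigma$ be a string and let $d$ be a partial computable function with
nonnegative rational values. Call an extension $\tau$ of $\sigma$
\emph{allowed} if $d(\rho)$ is defined and less than $1$ for all $\rho$ with
$\sigma\preceq\rho\preceq\tau$. The pair $(\sigma,d)$ is a \emph{condition} if
$\sigma$ is allowed and, for every allowed $\tau$, the values $d(\tau0)$ and
$d(\tau1)$ are defined and have mean $d(\tau)$. In that case the set of allowed
strings is computable, and each of its members has an allowed successor.

We start with the empty string and $d=0$, and pass through a sequence of
conditions with shrinking sets of allowed strings and with $|\sigma|\to\infty$.
The union of the strings $\sigma$ will be $X$. Along the way we treat each
partial computable martingale $M$ and each Turing functional $\Delta$ once.

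If $M$ is undefined at some allowed $\tau$, we pass to $(\tau,d)$. Otherwise
$M$ is defined at both successors of every allowed string. We then pass to the
condition $(\sigma,d+\epsilon M)$, for a rational $\epsilon>0$ with
$d(\sigma)+\epsilon M(\sigma)<1$. In neither case can $M$ succeed on $X$.

For $\Delta$, the recursion theorem gives an $e$ such that $\varphi_e(e)$
searches for an allowed $\tau$ for which $\Delta^\tau(e)$ converges, and
outputs that value. If the search finds $\tau$ we pass to $(\tau,d)$, which
ensures $\Delta^X(e)=\varphi_e(e)$. If it does not, then $\Delta^X(e)$
diverges.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also fails if we exclude only predictors whose success
rate converges to $1$. Fix a predictor and a number $n$. Let $\mathcal B$ be
the set of sequences on which it guesses infinitely often, with success rate at
least $3/4$ from the $n$th guess on. If $\mathcal B$ were dense in some
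$[\sigma]$, we could repeatedly follow a member of $\mathcal B$ up to the next
guess at a position beyond $\sigma$, and make that guess wrong. This would
produce a nonempty open subset of $[\sigma]$ disjoint from $\mathcal B$. So
$\mathcal B$ is nowhere dense, and the weakened hypothesis holds on a comeagre
set. It therefore holds for some $1$-generic sequence, and these compute no
Martin-L\"of random sequence (see \cite{DH}).
\end{remark}

\begin{remark}
The map $\Phi$ is found by exhaustive search. We do not know whether the
reduction in Corollary~\ref{cor:stoch} can be made to run in polynomial time.
Nor do we know whether, for every KL stochastic $X$, some Turing reduction
computes $n$ bits of a Martin-L\"of random sequence from $n+o(n)$ bits of $X$,
where the $o(n)$ term may depend on $X$.
\end{remark}

\end{document}
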